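\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{\bf Proposition}
\newtheorem{definition}[proposition]{\bf Definition}
\newtheorem{theorem}[proposition]{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\R{{\mathbb R}}
\def\F{{\mathcal F}}
\def\O{{\mathcal O}}
\def\ov{\overline}
\newcommand{\avg}[1]{\underset{#1}{\operatorname{avg}}}
\newcommand{\heading}[1]{\par\bigskip\noindent\textsc{#1}\par\nopagebreak\medskip}

\begin{document}

\title{An elementary proof of a conjecture of Yoccoz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoccoz conjectured, and Buff and Ch\'eritat proved, that
\[(\exists C\in \R)~(\forall \theta\in \R)\quad \log R(P_\theta) \leq -Y(\theta) +C.\]
Here $R(P_\theta)$ measures the size of the Siegel disk of $P_\theta(z)=e^{2i\pi\theta}z+z^2$, and $Y$ is the Brjuno function.

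We give a short and self-contained proof, whose main tools are the inequalities of Cauchy and Koebe and the maximum principle. It uses no renormalization, no holomorphic motion and no parabolic explosion. Yoccoz's theorem on the existence of univalent maps with small Siegel disks is not assumed: it comes out as a consequence.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{An elementary proof of a conjecture of Yoccoz}

\subsection{Introduction}

Consider a holomorphic germ
\[f(z)=\mu z+\O(z^2)\]
whose multiplier $\mu$ is neither $0$ nor a root of unity. Exactly one formal series $h_f(w)=w+\O(w^2)$ satisfies
\[f(h_f(w))=h_f(\mu w).\]
Its coefficients are polynomials in those of $f$ and in the numbers $1/(\mu^m-\mu)$, $m\geq2$. We write $R(f)\in[0,+\infty]$ for its radius of convergence. In the case of
\[P_\theta(z)=e^{2i\pi\theta}z+z^2,\]
this is the conformal radius of the Siegel disk, or $0$ when there is no such disk. Accordingly we put $R(P_\theta)=0$ for rational $\theta$.

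For irrational $\theta$, let $\theta_0$ be the fractional part of $\theta$ and $\theta_{k+1}$ that of $1/\theta_k$. The Brjuno function is
\[Y(\theta)=\sum_{k\geq0}\theta_0\cdots\theta_{k-1}\log\frac1{\theta_k},\]
extended by $+\infty$ on the rationals.

\medskip

In \cite{Y}, Yoccoz showed that $\log R(f)\geq -Y(\theta)-C$ for every univalent $f$ on the unit disk $\D$ with multiplier $e^{2i\pi\theta}$. By running his renormalization procedure backwards, he also showed that this is sharp.

\begin{theorem}[Yoccoz]\label{th_yoccoz}
There is a constant $C$ such that, for each irrational $\theta$, some univalent map $f(z)=e^{2i\pi\theta}z+\O(z^2)$ on $\D$ satisfies $\log R(f)\leq -Y(\theta)+C$.
\end{theorem}

From this he deduced $\log R(P_\theta)\leq-(1-\varepsilon)Y(\theta)+C_\varepsilon$ for every $\varepsilon>0$. The conjecture that one may take $\varepsilon=0$ was settled in \cite{BC1}.

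\begin{theorem}[Buff, Ch\'eritat]\label{th_main}
There is a constant $C$ such that, for every $\theta\in\R$,
\[\log R(P_\theta)\leq -Y(\theta)+C.\]
In particular $R(P_\theta)=0$ whenever $Y(\theta)=+\infty$.
\end{theorem}

We know of three proofs. The one in \cite{BC1} builds on \cite{C1}, and combines parabolic explosion, the Yoccoz inequality for the limbs of the Mandelbrot set, and a relative Schwarz lemma. The one in \cite{BC2}, which is the closest to ours, starts from theorem~\ref{th_yoccoz} and carries it over to $P_\theta$ by means of holomorphic motions of quadratic-like Julia sets. Recently Lim \cite{L} recovered the estimate from the a priori bounds of Dudko and Lyubich for sector renormalization.

The proof below needs none of these results. We measure a map by the conformal radius of the set of points that stay in $\D$ for a given finite time. At each denominator $q_k$ of the continued fraction of $\theta$, a small polynomial perturbation shrinks this radius by a factor of about $q_{k+1}^{-1/q_k}$. We never construct the perturbation: its existence follows from estimating one linear form in two ways. This step (proposition~\ref{prop_step}) replaces renormalization and is, as far as we know, new.

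The comparison with $P_\theta$ (proposition~\ref{prop_compare}) is assembled from known ideas. The family $f(z)+az^2$ was used by Yoccoz, following Il'yashenko; see also \cite{PM}. Averaging logarithms over a circle of parameters is the observation of \cite{BC2}. We apply it at attracting multipliers, where the radius is the modulus of a holomorphic function. That fact was also exploited by Yoccoz \cite{Y}, and later in \cite{G} and \cite{C2}.

\subsection{The proof}\ \\

There is nothing to prove if $R(P_\theta)=0$. So we fix an irrational $\theta$, set
\[\lambda=e^{2i\pi\theta},\qquad P=P_\theta,\qquad R=R(P),\]
and assume $R>0$. The letter $C$ stands for universal constants, and $[w^m]u$ for the coefficient of $w^m$ in a series $u$.

\heading{Classical facts}

\noindent\emph{Cauchy.} If $u$ is holomorphic on $\D$ and $|u(w)|\leq(1-|w|)^{-s}$, with $s\geq 0$, then integration over $|w|=m/(m+1)$ gives
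\begin{equation}\label{eq_cauchy}
\big|[w^m]u\big|\leq e\,(m+1)^s.
\end{equation}

\smallskip\noindent\emph{Univalent maps} (\cite{D}, chapter 2). If $\sigma(w)=w+\O(w^2)$ is univalent on $\D$, then $\sigma(\D)$ contains $B(0,1/4)$, the set $\sigma(B(0,1/4))$ is convex, and
\begin{equation}\label{eq_koebe}
|\sigma'(w)|^{\pm1}\leq\frac8{(1-|w|)^3},\qquad
\left|\frac{w\sigma'(w)}{\sigma(w)}\right|^{\pm1}\leq\frac2{1-|w|}.
\end{equation}

\smallskip\noindent\emph{Attracting fixed points} (\cite{M}, \S8, in particular lemma 8.5). Let $g(z)=\mu z+\O(z^2)$ be a polynomial of degree at least $2$, with $0<|\mu|<1$. The Koenigs map $\phi_g=\lim\mu^{-n}g^n$ is holomorphic on the basin of $0$, depends holomorphically on $g$, and is the inverse of $h_g$ near $0$. Moreover $0<R(g)<+\infty$, and $h_g$ extends continuously to its closed disk of convergence, with values in the basin. It sends some point of the boundary circle to a critical point $c$ of $g$, so that $R(g)=|\phi_g(c)|$.

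\smallskip\noindent\emph{Continued fractions} (\cite{K}). Let $p_k/q_k$ be the convergents of $\theta$. Then $1=q_0\leq q_1<q_2<\cdots$ and $q_{k+2}\geq2q_k$, so that $\sum(1+\log q_k)/q_k\leq C$. Also
\[\frac1{2q_{k+1}}<\theta_0\cdots\theta_k=|q_k\theta-p_k|<\frac1{q_{k+1}},\]
and for $0<d<q_{k+1}$ the distance $\|d\theta\|$ from $d\theta$ to the integers is at least $|q_k\theta-p_k|$. In particular the $k$-th term of $Y(\theta)$ is at most $\log(2q_{k+1})/q_k$, whence
\begin{equation}\label{eq_Y}
Y(\theta)\leq\sum_{k\geq0}\frac{\log q_{k+1}}{q_k}+C.
\end{equation}

\heading{Reduction to two inequalities}

For an integer $q\geq1$, let $\F_q$ be the set of polynomials $f(z)=\lambda z+\O(z^2)$, of any degree, such that
\[|f'-\lambda|\leq\frac12-\frac1{2q}\quad\text{on }\ov\D.\]
Let $\F$ be the union of these sets. For $f\in\F$, the polynomial $\Delta(y,z)=\frac{f(y)-f(z)}{y-z}$ is the mean of $f'$ along $[y,z]$, so
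\begin{equation}\label{eq_delta}
1/2\leq|\Delta(y,z)|\leq3/2\quad\text{for }y,z\in\ov\D.
\end{equation}
In particular $f$ is injective on $\ov\D$. Let $U_n$ be the connected component containing $0$ of
\[\big\{z\ \big|\ |f^j(z)|<1\text{ for }0\leq j\leq n\big\}.\]
It is simply connected by the maximum principle, and $f^j$ is univalent on it for $j\leq n+1$. Let $\psi_n:\D\to U_n$ be the Riemann map with $\psi_n(0)=0$ and $\psi_n'(0)>0$.

\begin{definition}
We set $\rho_n(f)=\psi_n'(0)$ and $\displaystyle r(q)=\inf_{f\in\F_q}\rho_{q^2}(f)$.
\end{definition}

The only element of $\F_1$ is the rotation, so $r(1)=1$.

\begin{proposition}\label{prop_compare}
For all $q\geq1$, we have $r(q)\geq R/128$.
\end{proposition}

\begin{proposition}\label{prop_step}
If $q=q_k$ and $q'=q_{k+1}$, then
\[r(q')^q\leq\frac{Cq^{26}}{q'}\,r(q)^q.\]
\end{proposition}

\begin{proof}[Proof of theorem~\ref{th_main}]
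By the two propositions, for every $n$,
\[\log\frac R{128}\leq\log r(q_n)\leq-\sum_{k<n}\frac{\log q_{k+1}}{q_k}+\sum_{k<n}\frac{\log C+26\log q_k}{q_k}.\]
The last sum is bounded by a universal constant. Let $n\to+\infty$ and use \eqref{eq_Y}.
\end{proof}

\heading{Comparison with the quadratic polynomial}

\begin{proof}[Proof of proposition~\ref{prop_compare}]
Fix $t\in[1/2,1)$. We first check that
\begin{equation}\label{eq_tP}
R(tP)\geq R/16.
\end{equation}
The values of $h_P$ on $B(0,R)$ have bounded orbits under $P$, so $|h_P|\leq2$ and $R<+\infty$. Suppose $h_P(w_1)=h_P(w_2)$. Then $h_P(\zeta w_1)=h_P(\zeta w_2)$ for all powers $\zeta$ of $\lambda$, hence for all $\zeta\in\ov\D$, and differentiating at $\zeta=0$ gives $w_1=w_2$. Thus $h_P$ is univalent, and $W=h_P(B(0,R/4))$ is convex.

As $P$ is a bijection of $W$, the map $tP$ sends $W$ injectively into itself. By the Schwarz lemma $W$ lies in the basin of $0$ for $tP$, and by Hurwitz's theorem $\phi_{tP}$ is injective on $W$. The one-quarter theorem, applied to $\phi_{tP}\circ h_P$, gives $\phi_{tP}(W)\supset B(0,R/16)$. This proves \eqref{eq_tP}.

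\smallskip
Now let $f(z)=\lambda z+p(z)$ belong to $\F$, and consider the polynomials
\[g_b(z)=t\Big(\lambda z+z^2+\frac{p(bz)}b\Big),\qquad |b|\leq1/4,\]
with $g_0=tP$. For $|z|\leq4$ we have $|p'(bz)|\leq1/2$ and $|p(bz)/b|\leq2$. Hence $|g_b|\geq5$ on the circle $|z|=4$. By Rouch\'e's theorem $g_b$ has a single critical point $c_b$ in $B(0,4)$; it is simple, and so holomorphic in $b$.

We have $|h_{g_b}|<4$ on the closed disk of convergence. Otherwise, a point $w$ of least modulus with $|h_{g_b}(w)|\geq4$ would satisfy $|h_{g_b}(w)|=4$, and then $|h_{g_b}(t\lambda w)|\geq5$ would contradict minimality. Therefore $R(g_b)=|\phi_{g_b}(c_b)|$. The function $b\mapsto\phi_{g_b}(c_b)$ is holomorphic and nonzero near the closed disk $|b|\leq1/4$, so the mean value property gives
\[\avg{|b|=1/4}\log R(g_b)=\log R(tP)\geq\log(R/16).\]

Let $\beta_m(a)$ be the coefficient of $w^m$ in the linearizing series of $t(f(z)+az^2)$. It is a polynomial in $a$. For $a=1/b$, this map is conjugate to $g_b$ by $z\mapsto bz$, so $[w^m]h_{g_b}=b^{m-1}\beta_m(1/b)$. Since $|h_{g_b}|<4$, Cauchy's inequality gives $|\beta_m(1/b)|\leq(4/R(g_b))^m$ when $|b|=1/4$. As $\log|\beta_m|$ is subharmonic,
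\[\log|\beta_m(0)|\leq\avg{|b|=1/4}\log|\beta_m(1/b)|\leq m\log(64/R).\]
Letting $t\to1$, we obtain
\begin{equation}\label{eq_coef}
\big|[w^m]h_f\big|\leq(64/R)^m\quad\text{for all }m\geq1.
\end{equation}
So $h_f$ maps $B(0,R/128)$ into $\D$. The image is connected and $f$-invariant, hence contained in every $U_n$. The Schwarz lemma gives $\rho_n(f)\geq R/128$.
\end{proof}

\heading{A linear form, estimated from below}

Let $f\in\F$, $h=h_f$ and $q\geq1$. For a power series $X(z)=\O(z^2)$, put
\[L(X)=[w^{q+1}]\,\frac{X(h(w))}{h'(w)}.\]
This depends only on the terms of $X$ of degree at most $q+1$, and $L(z^{q+1})=1$. From $f'(h(w))\,h'(w)=\lambda h'(\lambda w)$ we get
\begin{equation}\label{eq_inv}
L\Big(\frac{X\circ f}{f'}\Big)=\lambda^qL(X).
\end{equation}
Let $N_q(f)$ be the supremum of $|L(X)|$ over all holomorphic $X:\D\to\C$ such that
\begin{equation}\label{eq_test}
X(z)=\O(z^2)\quad\text{and}\quad|X(z)|\leq\frac1{1-|z|}.
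\end{equation}
It is finite by \eqref{eq_cauchy}.

\begin{lemma}\label{lem_below}
For all $f\in\F$ and $n,q\geq1$, we have $\rho_n(f)^{-q}\leq Cn^5q^4N_q(f)$.
\end{lemma}

\begin{proof}
Write $N=N_q(f)$. For $y\neq0$ let $Z_y(z)=z^2/(y-z)$ and
\[F(y)=L(Z_y)=\sum_{m=2}^{q+1}L(z^m)\,y^{1-m}.\]
This is a monic polynomial of degree $q$ in $1/y$, and $|F(y)|\leq N$ for $|y|\geq1$. We will propagate this bound inwards to $\partial U_n$.

\smallskip
\emph{$F$ is almost invariant.} Let $D_i(y)=y\,(f^i)'(y)/f^i(y)$, and set
\[X_y(z)=\frac1{y-z}\left(\frac{D_1(y)^2f(z)^2}{f'(z)\,\Delta(y,z)}-z^2\right).\]
By \eqref{eq_delta}, the expression in parentheses is holomorphic near $\ov\D\times\ov\D$, and its modulus on $\ov\D\times\ov\D$ is at most $9\cdot\frac94\cdot4+1=82$. It is divisible by $z^2$ and vanishes for $y=z$. So $X_y(z)$ is holomorphic near $\ov\D\times\ov\D$, and $L(X_y)$ is a holomorphic function of $y$ near $\ov\D$. When $|y|=1$, the function $X_y/82$ satisfies \eqref{eq_test}. By the maximum principle, $|L(X_y)|\leq82N$ for all $y\in\ov\D$.

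For $0<|y|\leq1$ we have $X_y=D_1(y)^2\,(Z_{f(y)}\circ f)/f'-Z_y$. So \eqref{eq_inv} gives $L(X_y)=\lambda^qD_1(y)^2F(f(y))-F(y)$, and
\[|F(y)|\leq|D_1(y)|^2\,|F(f(y))|+82N.\]
We iterate this, using the chain rule $D_{i+1}(y)=D_i(y)D_1(f^i(y))$. If $y\in U_{j-1}$ and $|f^j(y)|=1$, we find
\begin{equation}\label{eq_orbit}
|F(y)|\leq82N\sum_{i=0}^j|D_i(y)|^2.
\end{equation}

\smallskip
\emph{Induction on the time.} Let $M_j=\max_{\partial U_j}|F|$, so that $M_0\leq N$. The function $w^qF(\psi_j(w))$ is holomorphic on $\D$ and equals $\rho_j(f)^{-q}$ at $0$. By the maximum principle,
\begin{equation}\label{eq_BW}
|F(\psi_j(w))|\leq M_j\,|w|^{-q}\quad\text{and}\quad\rho_j(f)^{-q}\leq M_j.
\end{equation}
Put $\delta=1/(nq+1)$ and $M=82(n+1)(2/\delta)^4N$. We claim that for $1\leq j\leq n$,
\[M_j\leq\max\big(M,\ (1-\delta)^{-q}M_{j-1}\big).\]
Let $y\in\partial U_j$. If $y\in\partial U_{j-1}$, then $|F(y)|\leq M_{j-1}$. Otherwise $y=\psi_{j-1}(w)$ for some $w\in\D$, and $|f^j(y)|=1$. There are two cases.
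\begin{itemize}
\item If $|w|\geq1-\delta$, then \eqref{eq_BW} gives $|F(y)|\leq(1-\delta)^{-q}M_{j-1}$.
\item If $|w|<1-\delta$, note that for $i\leq j$ the number $D_i(y)$ is the quotient of the values of $w\sigma'(w)/\sigma(w)$ for the two univalent maps $\sigma=f^i\circ\psi_{j-1}$ and $\sigma=\psi_{j-1}$. So $|D_i(y)|\leq(2/\delta)^2$ by \eqref{eq_koebe}, and \eqref{eq_orbit} gives $|F(y)|\leq M$.
\end{itemize}
This proves the claim. Hence $\rho_n(f)^{-q}\leq M_n\leq(1-\delta)^{-nq}M\leq eM\leq Cn^5q^4N$.
\end{proof}

\heading{The same form, estimated from above}

In the next two lemmas, $q=q_k$ and $q'=q_{k+1}$, and we assume $q<q'$.

\begin{lemma}\label{lem_coef}
Let $f\in\F$, $h=h_f$ and $\rho=\rho_n(f)$, where $n=(q')^2$. For $0\leq m\leq q$, the coefficients of $w^m$ in $h'$ and in $1/h'$ have modulus at most $Cq^3\rho^{-m}$.
\end{lemma}

\begin{proof}
Let $1\leq d\leq q$. The points $\lambda^{-jd}$, $0\leq j\leq q'$, advance along the unit circle by equal steps of length $2\pi\|d\theta\|$, which lies strictly between $\pi/q'$ and $\pi$. They are thus contained in no open half circle, and $0$ is a convex combination of them. In other words, some polynomial of degree at most $q'$ with nonnegative coefficients takes the value $1$ at $1$ and vanishes at $\lambda^{-d}$. The product of these $q$ polynomials is a polynomial
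\[T(x)=\sum_{j=0}^nt_jx^j,\qquad t_j\geq0,\qquad T(1)=1,\qquad T(\lambda^{-1})=\dots=T(\lambda^{-q})=0.\]

For $j\leq n$, the map $\sigma_j=\lambda^{-j}\rho^{-1}f^j\circ\psi_n=w+\O(w^2)$ is univalent on $\D$. Introduce the formal series $\chi=h^{-1}\circ\psi_n=\rho w+\O(w^2)$. Then $f^j\circ\psi_n=h(\lambda^j\chi)$, and so $\sigma_j'=(\chi'/\rho)\,h'(\lambda^j\chi)$. Fix $s=\pm1$ and write $(h')^s=\sum c_lw^l$. We get
\[\sum_{j=0}^nt_j\lambda^{-jm}(\sigma_j')^s=(\chi'/\rho)^s\sum_{l\geq0}c_l\,T(\lambda^{l-m})\,\chi^l=c_m\rho^mw^m+\O(w^{m+1}).\]
By \eqref{eq_koebe}, the left side is bounded by $8(1-|w|)^{-3}$ on $\D$. By \eqref{eq_cauchy}, $|c_m|\rho^m\leq8e(m+1)^3\leq Cq^3$.
\end{proof}

\begin{lemma}\label{lem_above}
For all $f\in\F_q$, we have $\displaystyle N_q(f)\leq\frac{Cq^{12}}{q'}\,r(q')^{-q}$.
\end{lemma}

\begin{proof}
Write $r=r(q')$ and $h=h_f$, and let $X$ satisfy \eqref{eq_test}. Let $G$ be the Taylor polynomial of $f'X$ of order $q+1$. By \eqref{eq_cauchy} its coefficients are at most $Cq$, so $|G'|\leq Cq^3$ on $\ov\D$. Since $\frac1{2q}-\frac1{2q'}\geq\frac1{4q^2}$, it follows that
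\[f+aG\in\F_{q'}\quad\text{whenever }|a|\leq1/(Cq^5).\]
For such $a$ and for $0\leq m\leq q$, lemma~\ref{lem_coef} and the definition of $r$ give
\[\big|[w^{m+1}]h_{f+aG}\big|\leq Cq^3r^{-m}.\]
These coefficients are polynomials in $a$. Let $\dot h$ be the derivative of $h_{f+aG}$ with respect to $a$ at $a=0$. Cauchy's inequality in $a$ gives $|[w^{m+1}]\dot h|\leq Cq^8r^{-m}$. Applying lemma~\ref{lem_coef} to $1/h'$, we see that the series $\xi=\dot h/h'$ satisfies
\[\big|[w^{q+1}]\xi\big|\leq\sum_{m=0}^qCq^8r^{-m}\cdot Cq^3r^{m-q}\leq Cq^{12}r^{-q}.\]

On the other hand, differentiating the linearization equation in $a$ gives
\[\dot h(\lambda w)=f'(h(w))\,\dot h(w)+G(h(w)).\]
Divide by $\lambda h'(\lambda w)=f'(h(w))\,h'(w)$:
\[\frac{\xi(\lambda w)}\lambda-\xi(w)=\frac{(G/f')(h(w))}{h'(w)}.\]
As $G/f'=X+\O(z^{q+2})$, the coefficients of $w^{q+1}$ yield
\[L(X)=(\lambda^q-1)\,[w^{q+1}]\xi.\]
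The lemma follows, because $|\lambda^q-1|\leq2\pi/q'$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop_step}]
If $q=q'$, then both equal $1$ and the inequality is trivial. Otherwise, for $f\in\F_q$, lemma~\ref{lem_below} with $n=q^2$ and lemma~\ref{lem_above} give
\[\rho_{q^2}(f)^{-q}\leq Cq^{14}N_q(f)\leq\frac{Cq^{26}}{q'}\,r(q')^{-q}.\]
Take the supremum over $f\in\F_q$.
\end{proof}

The proof of theorem~\ref{th_main} is now complete.\hfill Q.E.D.

\section{Remarks}

The comments below are not needed for the proof.

\heading{Yoccoz's theorem recovered}

The map $2P_\theta(z/2)=\lambda z+z^2/2$ is univalent on $\D$, and its linearizing series has radius $2R(P_\theta)$. So theorem~\ref{th_yoccoz} follows from theorem~\ref{th_main}. We have thus also reproved, without renormalization, that Brjuno's condition is optimal.

\heading{If Yoccoz's theorem is granted}

A reader willing to quote theorem~\ref{th_yoccoz}, as is done in \cite{BC2}, needs only the proof of proposition~\ref{prop_compare}. Indeed, by \eqref{eq_cauchy} and \eqref{eq_koebe} there is a universal $\varepsilon>0$ such that, for every univalent $f(z)=\lambda z+\O(z^2)$ on $\D$, all Taylor polynomials of $f(\varepsilon z)/\varepsilon$ of order at least $1$ lie in $\F$. The $m$-th coefficient of a linearizing series depends only on the Taylor polynomial of order $m$. So \eqref{eq_coef} gives
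\[R(f)\geq\varepsilon R(P_\theta)/64.\]
Working at attracting multipliers makes holomorphic motions unnecessary here. Treating one coefficient at a time removes the need for Fatou's lemma and for the uniform bounds it requires.

\heading{Where the lemmas come from}

Exploiting the small divisors one after the other, by modifying the map, goes back to Cremer \cite{Cr}. His argument detects each term $\log q_{k+1}/q_k$ separately. Lemma~\ref{lem_below} is what makes the terms add up: the smallness of $\rho_n(f)$, obtained from the earlier denominators, makes $f$ more sensitive to perturbation at the next one.

The function $F$ is a relative of the Faber polynomials. With $\phi=h_f^{-1}$, the expression $F(y)\,dy^2/y^2$ is the part of order at least $3$ of the pole of the formal quadratic differential $d\phi^2/\phi^{q+2}$. Polar parts of formally invariant quadratic differentials are the tool of Epstein's proof of the Fatou--Shishikura inequality \cite{E}. Inequality \eqref{eq_BW} is that of Bernstein and Walsh. The polynomial $T$ in lemma~\ref{lem_coef} is a finite substitute for the classical averages $\frac1n\sum_{j<n}\lambda^{-j}f^j$.

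\heading{Where the degree matters}

Proposition~\ref{prop_step} does not involve $P_\theta$. Degree $2$ enters only in proposition~\ref{prop_compare}, through the uniqueness of the critical point $c_b$. The argument therefore does not reach arbitrary polynomials. For those, the optimality of Brjuno's condition was recently obtained by Dudko, Luo and Zhang \cite{DLZ}, using a reduction due to Buff, Ch\'eritat and Roesch \cite{BCR}.

\begin{thebibliography}{DLZ}

\bibitem[BC1]{BC1} X.~Buff, A.~Ch\'eritat, \emph{Upper bound for the size of quadratic Siegel disks}, Invent. Math. 156 (2004), 1--24.

\bibitem[BC2]{BC2} X.~Buff, A.~Ch\'eritat, \emph{A new proof of a conjecture of Yoccoz}, Ann. Inst. Fourier 61 (2011), 319--350; arXiv:math/0604470.

\bibitem[BCR]{BCR} X.~Buff, A.~Ch\'eritat, P.~Roesch, \emph{Biggest bounded type Siegel disks of monic polynomials include those that stick to all critical points}, arXiv:2606.24833.

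\bibitem[C1]{C1} A.~Ch\'eritat, \emph{Nouvelle preuve d'un th\'eor\`eme de Yoccoz}, C. R. Acad. Sci. Paris, Ser. I 338 (2004), 301--304.

\bibitem[C2]{C2} A.~Ch\'eritat, \emph{On the size of Siegel disks with fixed multiplier for cubic polynomials}, arXiv:2003.13337.

\bibitem[Cr]{Cr} H.~Cremer, \emph{\"Uber die H\"aufigkeit der Nichtzentren}, Math. Ann. 115 (1938), 573--580.

\bibitem[DLZ]{DLZ} D.~Dudko, Y.~Luo, R.~Zhang, \emph{Multicritical pseudo-Siegel bounds and the optimality of the Brjuno condition for all neutral polynomials}, arXiv:2610.37468.

\bibitem[D]{D} P.~Duren, \emph{Univalent functions}, Grundlehren Math. Wiss. 259, Springer, 1983.

\bibitem[E]{E} A.~Epstein, \emph{Infinitesimal Thurston rigidity and the Fatou--Shishikura inequality}, arXiv:math/9902158.

\bibitem[G]{G} L.~Geyer, \emph{Smooth Siegel disks without number theory: a remark on a proof by Buff and Ch\'eritat}, arXiv:math/0510578.

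\bibitem[K]{K} A.~Ya.~Khinchin, \emph{Continued fractions}, University of Chicago Press, 1964.

\bibitem[L]{L} W.~R.~Lim, \emph{Lebesgue measure of the postcritical set of neutral quadratic polynomials}, arXiv:2609.35563.

\bibitem[M]{M} J.~Milnor, \emph{Dynamics in one complex variable}, third edition, Ann. of Math. Studies 160, Princeton University Press, 2006.

\bibitem[PM]{PM} R.~P\'erez-Marco, \emph{Total convergence or general divergence in small divisors}, Comm. Math. Phys. 223 (2001), 451--464.

\bibitem[Y]{Y} J.-C.~Yoccoz, \emph{Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques}, Ast\'erisque 231 (1995), 3--88.

\end{thebibliography}

\end{document}
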